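\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Aone}{\mathbf{A}^{1}}
\newcommand{\CP}{\mathbf{CP}}
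\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\pow}{[\![z]\!]}
\newcommand{\lau}{(\!(z)\!)}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\BarC}{Bar}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title{On the multiplicativity of the Bott filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bott filtration of $\Omega\SU(n)$ is an $\EE_2$-algebra in filtered spaces, compatibly with the double loop structure. This answers a question of Hahn and Yuan. The structure we construct is framed and exists for every simple, simply connected group. We show that the limiting filtration of $\BU$ by the spaces $\BU(k)$ is not $\EE_3$ at any prime. Finally, we prove that the Bott filtration of $\Omega\SU(n)$ splits as an $\EE_2$-algebra over complex bordism, and never does so over the sphere.
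\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The loop group $\Omega\SU(n)$ has the homotopy type of the space of lattices $E\subseteq\CC\lau^{n}$ of index zero relative to $\CC\pow^{n}$. Allowing a pole of order at most $k$ in the first coordinate, and none in the others, defines subspaces
\begin{equation}\label{eq:bott}
F_{n,k}:=\{E \mid E\subseteq z^{-k}\CC\pow\oplus\CC\pow^{n-1}\}.
\end{equation}
They form the \emph{Bott filtration} of Mitchell \cite{Mit86} and Segal \cite{Seg}, which has the following properties:
\begin{enumerate}
\item the colimit of $F_{n,\ast}$ is equivalent to $\Omega\SU(n)$, and $F_{n,1}\simeq\CP^{n-1}$ is the generating variety of Bott \cite{Bott},
\item the homology of $F_{n,k}$ injects into the Pontryagin ring
\[
\mathrm{H}_{\ast}(\Omega\SU(n);\ZZ)\simeq\ZZ[b_1,\ldots,b_{n-1}],\qquad |b_i|=2i,
\]
with image the polynomials of degree at most $k$ in the $b_i$.
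\end{enumerate}
For $n=2$ this is the James filtration of $\Omega S^{3}$. In the limit $n=\infty$ it is the filtration of $\BU$ by the spaces $\BU(k)$. Mitchell and Richter proved that it splits after passing to suspension spectra \cite{CM}.

The space $\Omega\SU(n)\simeq\Omega^{2}\B\SU(n)$ is an $\EE_2$-algebra, and property (2) suggests that the filtration should respect this structure. Using the Beilinson--Drinfeld Grassmannian, Hahn and Yuan showed that $\Sigma^{\infty}_{+}F_{n,\ast}$ is an $\EE_1$-algebra in filtered spectra \cite[Theorem 1.3]{HY}. They asked whether the Bott filtration is an $\EE_2$-filtration \cite[Question 1]{HY}, and pointed out that the difficulty is already present for $\BU$. Our main result is that the answer is positive.

\begin{theorem}\label{thm:main}
For each $2\leq n\leq\infty$, the Bott filtration $F_{n,\ast}$ can be made into a framed $\EE_2$-algebra in filtered spaces, in such a way that
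\[
\varinjlim F_{n,\ast}\simeq\Omega^{2}\B\SU(n)
\]
is an equivalence of framed $\EE_2$-algebras.
\end{theorem}

The argument is not special to type A. Let $G$ be a simple, simply connected complex algebraic group, and let $\lambda$ be a non-zero dominant coweight of its adjoint group. The translated Schubert varieties
\begin{equation}\label{eq:general}
F^{\lambda}_{k}:=z^{-k\lambda}\cdot\Gr^{\leq k\lambda}
\end{equation}
form an increasing sequence in the affine Grassmannian of $G$. Filtrations of this kind were studied by Mitchell \cite{Mit87}, and (\ref{eq:bott}) is the case $G=\SL_n$, $\lambda=(1,0,\ldots,0)$.

\begin{theorem}\label{thm:general}
The filtered space $F^{\lambda}_{\ast}$ can be made into a framed $\EE_2$-algebra whose colimit is the framed $\EE_2$-algebra $\Omega^{2}\B G$.
\end{theorem}

Taking Thom spectra in Theorem \ref{thm:main} gives $\EE_2$-filtrations of Ravenel's spectra $X(n)$ and of $\MU$, see Corollary \ref{cor:thom}. For $n=\infty$ both the colimit and the associated graded are $\EE_\infty$, so one might expect the filtration to be more commutative as well. It is not.

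\begin{theorem}[{\ref{cor:thom}, \ref{thm:noE3}}]\label{thm:introE3}
The filtrations
\[
k\mapsto\BU(k)\qquad\text{and}\qquad k\mapsto\Sigma^{-2k}\Sigma^{\infty}\MU(k)
\]
admit $\EE_2$-algebra structures refining the standard ones on $\BU$ and $\MU$. Neither admits such an $\EE_3$-algebra structure, even after passing to chains with coefficients in $\FF_\ell$, for any prime $\ell$.
\end{theorem}

The same threshold is known for the cellular Tate filtration, by work of Bhatt--Lurie \cite[Warning 6.1.8]{BL} and Annala--Pstr\k{a}gowski \cite{AP}. In both cases the obstruction comes from the top power operation of an $\EE_3$-algebra.

Given Theorem \ref{thm:main}, one can ask whether the Bott filtration is \emph{$\EE_2$-split}; that is, equivalent as a filtered $\EE_2$-algebra to the split filtration on its associated graded. The answer depends on the coefficients.

\begin{theorem}[{\ref{thm:nosplit}, \ref{thm:split}}]\label{thm:introsplit}
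Let $2\leq n\leq\infty$.
\begin{enumerate}
\item The filtered ring $\Sigma^{\infty}_{+}F_{n,\ast}$ is not $\EE_2$-split after localization at any prime. The same is true of $\Sigma^{\infty}_{+}F^{\lambda}_{\ast}$ for every $G$ and $\lambda$.
\item If $R$ is an $\EE_\infty$-ring with homotopy in even degrees, such as $\MU$, then $R\otimes\Sigma^{\infty}_{+}F_{n,\ast}$ is $\EE_2$-split over $R$.
\end{enumerate}
\end{theorem}

Both parts extend results of Hahn and Yuan. They ruled out an integral $\EE_2$-splitting for $\SU(n)$ with $n\geq4$ \cite[Theorem 1.9]{HY}, and proved an unfiltered comparison of $\EE_2$-structures over $\MU$ \cite[Theorem 1.10]{HY}. Our construction does not use their filtered $\EE_1$-algebra, and we do not compare the two before passing to the colimit.

\subsection{Sketch of the construction}

A point of $F_{n,k}$ is a bundle on the affine line, trivialized away from the origin, with a bound on its poles. The inclusion $F_{n,k}\subseteq F_{n,k+1}$ allows one more pole \emph{at the origin}. The little discs operad moves the origin, so it does not commute with these inclusions.

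We therefore bound the poles by an arbitrary effective divisor of degree $k$ in the unit disc, and remember the divisor. This gives a space $M_k(D)$, a piece of the Beilinson--Drinfeld Grassmannian \cite{BD}, which is equivalent to $F_{n,k}$. Little discs act on $\coprod M_k(D)$ by gluing bundles. This much is the usual fusion product, whose topological form is studied in \cite{HY,NP}. A similar action on spaces of rational functions is due to Boyer and Mann \cite{BM}.

The main observation is that enlarging the divisor, without changing the bundle, is an action of the commutative monoid of \emph{all} effective divisors in the disc. This action is strictly compatible with gluing, provided that the little discs act on the monoid too. The monoid is equivalent to $\NN$, so a bar construction turns the action into the transition maps of a filtration. Since the action does not change the bundle, the result maps multiplicatively to $\Omega^{2}\B\SU(n)$.

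\subsection{Conventions}

A \emph{filtered object} of an $\infty$-category is a functor from the poset $\NN$, and a \emph{graded object} is a functor from the set $\NN$. We call the index the \emph{weight}. Both kinds of objects are tensored by Day convolution. A \emph{variety} is a reduced separated scheme of finite type over $\CC$, and its complex points carry the analytic topology. We write $D\subseteq\CC$ for the open unit disc.

\section{Preliminaries}

\subsection{Algebras in filtered spaces}

In this subsection we explain how to obtain a filtered algebra from a module over a monoid which is only weakly equivalent to $\NN$. We fix an operad $\Oc$ in Kan complexes, and regard $\NN$ as an $\Oc$-algebra under addition.

\begin{recollection}\label{rec:day}
By the universal property of Day convolution \cite[\S2.2.6]{HA}, an $\Oc$-algebra in filtered spaces is the same as an algebra in spaces over the product of $\infty$-operads $\Oc\times\NN$. This product is presented by the simplicial operad with set of colours $\NN$ in which the operations $(k_1,\ldots,k_r)\to k$ are $\Oc(r)$ if $\sum k_i\leq k$, and there are none otherwise.

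In particular, let $X=\coprod X_k$ be a strict $\Oc$-algebra in simplicial sets whose operations add weights. Let $\tau\colon X\to X$ be a map raising the weight by one, such that
\begin{equation}\label{eq:tau}
\alpha(x_1,\ldots,\tau x_i,\ldots,x_r)=\tau\,\alpha(x_1,\ldots,x_r)
\end{equation}
for all $\alpha\in\Oc(r)$ and all $i$. Then the maps $\tau^{k-\sum k_i}\circ\alpha$ make the sequence $X_0\to X_1\to\ldots$ into an $\Oc$-algebra in filtered spaces. A $\tau$-invariant map of strict algebras $X\to A$ gives a map of algebras from $X_\ast$ to the constant filtered space on $A$. The colimit functor is symmetric monoidal, so this is the same as a map of $\Oc$-algebras $\varinjlim X_\ast\to A$.
\end{recollection}

\begin{proposition}\label{prop:rectify}
Suppose that we are given the following, in the category of strict $\Oc$-algebras in simplicial sets:
\begin{enumerate}
\item a commutative monoid $S$ and a map of monoids $\deg\colon S\to\NN$ which is a weak equivalence,
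\item an object $M$ with an action $M\times S\to M$ and an $S$-equivariant map $M\to\NN$, whose fibres we denote by $M_k$,
\item an $S$-invariant map $f\colon M\to A$.
\end{enumerate}
Let $\zeta$ be a vertex of $S$ with $\deg\zeta=1$. Then the filtered space
\[
M_0\xrightarrow{\ \zeta\ }M_1\xrightarrow{\ \zeta\ }M_2\longrightarrow\ldots
\]
admits an $\Oc$-algebra structure for which $f\colon\varinjlim M_\ast\to A$ is a map of $\Oc$-algebras.
\end{proposition}

Note that no compatibility between $\zeta$ and $\Oc$ is required.

\begin{proof}
Let $X:=\B(M,S,\NN)$ be the diagonal of the two-sided bar construction
\[
[j]\mapsto M\times S^{j}\times\NN.
\]
All faces and degeneracies are maps of $\Oc$-algebras, so $X$ is a strict $\Oc$-algebra. We give $(m,q_1,\ldots,q_j,e)$, where $m\in M_k$, the weight $k+\sum\deg q_i+e$. The weight is preserved by the simplicial structure and added by the operations.

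Let $\tau$ add one to the last coordinate. As $\Oc$ acts on that coordinate by addition, (\ref{eq:tau}) holds. As $f$ is $S$-invariant, $(m,q_1,\ldots,q_j,e)\mapsto f(m)$ defines a $\tau$-invariant map of algebras $X\to A$. By Recollection \ref{rec:day}, $X_\ast$ is a filtered $\Oc$-algebra over $A$.

It remains to identify the underlying filtered space. The homomorphism $\NN\to S$ determined by $\zeta$ is a section of $\deg$, and hence a weak equivalence. It gives maps of simplicial sets
\[
M\longleftarrow\B(M,\NN,\NN)\longrightarrow\B(M,S,\NN).
\]
The left map is the augmentation, which is a weak equivalence by the extra degeneracy. The right map is a weak equivalence in each bar degree, and so on diagonals. Both preserve weights and commute with the maps to $A$. Both also commute with $\tau$, where $\tau$ acts on $M$ by $\zeta$. They therefore identify $M_\ast$ with $X_\ast$ as filtered spaces over $A$.
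\end{proof}

\subsection{Bott filtrations}

In this subsection we describe the varieties (\ref{eq:general}) by a bound on poles. From now on, $G$ is a simple, simply connected complex algebraic group.

\begin{recollection}\label{rec:gr}
The affine Grassmannian $\Gr=G(\CC\lau)/G(\CC\pow)$ is the ind-variety of $G$-bundles on $\Aone$ with a trivialization away from the origin \cite[\S1]{Zhu}. We model $\Omega^{2}\B G$ as the space of maps $\CC\to\B G$ which send $\CC\setminus D$ to the basepoint. The universal bundle, with its trivialization outside $D$, is classified by a map
\[
\mathrm{cl}\colon\Gr\to\Omega^{2}\B G.
\]
This map is an equivalence. Indeed, $\Gr$ is homeomorphic to the group of based polynomial loops in a maximal compact subgroup, whose inclusion into $\Omega G$ is an equivalence \cite[\S8.6]{PS}, and the bundle attached to a loop is the one obtained by clutching along it.

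We identify $\Gr$ with the neutral component of the affine Grassmannian of the adjoint group. The orbits of $G(\CC\pow)$ on the latter are those of the points $z^{\mu}$, where $\mu$ is a dominant coweight. The orbit closure $\Gr^{\leq\mu}$ contains $z^{\nu}$, for $\nu$ dominant, exactly when $\mu-\nu$ is a sum of simple coroots \cite[\S2.1]{Zhu}. Each component is a CW-complex with finitely many cells in each dimension, the Iwahori orbits, and the $\Gr^{\leq\mu}$ are subcomplexes \cite[Chapter VII]{Kum}.
\end{recollection}

\begin{notation}\label{not:V}
Let $G\subseteq\SL(V)$ be a faithful representation, together with a grading $V=\bigoplus_{j\geq0}V(j)$ of the underlying vector space. For a polynomial $p$, we write $a(p)$ for the operator which multiplies $V(j)$ by $p^{j}$. Thus
\[
a(pq)=a(p)a(q),\qquad\det a(p)=p^{w},\qquad\text{where } w:=\textstyle\sum_j j\dim V(j).
\]
We define an increasing sequence of subspaces of $\Gr$ by
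\[
F^{V}_{k}:=\{\,gG(\CC\pow)\mid a(z^{k})g\in\mathrm{End}(V)\otimes\CC\pow\,\}.
\]
\end{notation}

\begin{example}\label{ex:sl}
Let $G=\SL_n$ and $V=\CC^{n}$, with the first basis vector in degree one and the others in degree zero. Then $a(p)=\mathrm{diag}(p,1,\ldots,1)$ and $F^{V}_{k}=F_{n,k}$. For $\lambda=(1,0,\ldots,0)$, the Schubert variety $\Gr^{\leq k\lambda}$ is the variety $Q_k$ of sublattices of $\CC\pow^{n}$ of colength $k$. Hence we also have $F_{n,k}=F^{\lambda}_{k}$.
\end{example}

\begin{remark}
Several models of the Bott filtration are in use. For $c\in\GL_n(\CC)$, the subspaces $(a(z)c)^{-k}Q_k$ form an increasing sequence in $\Gr$. Taking $c=1$ gives (\ref{eq:bott}), and taking a cyclic permutation gives the exhaustive filtration by Iwahori Schubert varieties. A path in $\GL_n(\CC)$ identifies any two of these as filtered spaces over $\Gr$. Reversing the inclusions of lattices amounts to applying the inverse transpose automorphism of $\SL_n$.
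\end{remark}

\begin{lemma}\label{lem:plucker}
For every $\lambda$, there is a graded faithful representation $V$ such that $F^{\lambda}_{k}=F^{V}_{k}$ for all $k$.
\end{lemma}

\begin{proof}
Let $V=\bigoplus V_i$ be the sum of the fundamental representations, and let $\omega_i$ be their highest weights. The eigenvalues of $\lambda$ on $V_i$ lie in $m_i+\NN$, where $m_i=\langle w_0\omega_i,\lambda\rangle$ and $w_0$ is the longest element of the Weyl group. We place the eigenspace for $m_i+j$ in degree $j$. After adjoining a root of $z$, the element $z^{k\lambda}$ lifts to $G$, and $a(z^{k})$ acts on $V_i$ as $z^{-km_i}z^{k\lambda}$.

Let $g\in G(\CC\lau)$. In the adjoint group we can write $z^{k\lambda}g=uz^{\mu}u'$, where $u,u'\in G(\CC\pow)$, the coweight $\mu$ is dominant, and $k\lambda-\mu$ lies in the coroot lattice. The least valuation of a matrix entry of $z^{k\lambda}g$ on $V_i$ is then $\langle w_0\omega_i,\mu\rangle$. So $a(z^{k})g$ has no pole exactly when
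\[
\langle-w_0\omega_i,\,k\lambda-\mu\rangle\geq0\quad\text{for all }i.
\]
Since $-w_0$ permutes the fundamental weights, this says that $k\lambda-\mu$ is a sum of simple coroots. Equivalently, $z^{k\lambda}g$ defines a point of $\Gr^{\leq k\lambda}$.
\end{proof}

\begin{lemma}\label{lem:exhaust}
The map $\varinjlim F^{\lambda}_{\ast}\to\Gr$ is an equivalence.
\end{lemma}

\begin{proof}
A non-zero dominant coweight of an irreducible root system has strictly positive coordinates in the basis of simple coroots. Hence, for a fixed $\mu$ and all large $k$, so does $k\lambda-\mu$. Only finitely many orbits meet the $d$-skeleton, so for large $k$ the subcomplex $\Gr^{\leq k\lambda}$ contains the $d$-skeleton of its component. Translating by $z^{-k\lambda}$, we see that the connectivity of $F^{\lambda}_{k}\to\Gr$ tends to infinity with $k$.
\end{proof}

\section{Multiplicativity of the Bott filtration}

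In this section we prove Theorems \ref{thm:main} and \ref{thm:general}. Both are consequences of the following statement, in which $V$ is as in Notation \ref{not:V}.

\begin{theorem}\label{thm:V}
The filtered space $F^{V}_{\ast}$ admits a framed $\EE_2$-algebra structure for which $\mathrm{cl}\colon\varinjlim F^{V}_{\ast}\to\Omega^{2}\B G$ is a map of framed $\EE_2$-algebras.
\end{theorem}

We will construct the data required by Proposition \ref{prop:rectify}, starting with the underlying spaces.

\begin{definition}\label{def:bounded}
Let $\Div_k\simeq\CC^{k}$ be the variety of monic polynomials of degree $k$. A \emph{bounded bundle of weight $k$} over a variety $U$ is a triple $(p,\Pc,s)$ consisting of
\begin{enumerate}
\item a morphism $p\colon U\to\Div_k$, which we view as a function on $U\times\Aone$,
\item a principal $G$-bundle $\Pc$ on $U\times\Aone$,
\item a section $s$ of $\Pc$ over the open set $\{p\neq0\}$.
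\end{enumerate}
We require that the composite
\begin{equation}\label{eq:bound}
\Pc\times^{G}V\xrightarrow{\ s^{-1}\ }\underline{V}\xrightarrow{\ a(p)\ }\underline{V},
\end{equation}
defined over $\{p\neq0\}$, extends over $U\times\Aone$. Here $\underline{V}$ is the trivial bundle.
\end{definition}

Since $\{p\neq0\}$ is dense, a bounded bundle has no non-trivial automorphisms.

\begin{lemma}\label{lem:moduli}
There is a variety $M_k$ carrying a universal bounded bundle of weight $k$, and $M_k\to\Div_k$ is projective. The fibre over $z^{k}$ is homeomorphic to $F^{V}_{k}$, compatibly with the universal bundles.
\end{lemma}

\begin{proof}
Consider pairs $(p,L)$, where $p\in\Div_k$ and $L\subseteq V[z]$ is a submodule of finite colength such that $z$ acts on $V[z]/L$ with characteristic polynomial $p^{w}$. Any such $L$ contains $p^{w}V[z]$. These pairs therefore form a closed subvariety $M'$ of a Grassmannian of the vector bundle $V[z]/p^{w}$ over $\Div_k$.

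As a sheaf on $M'\times\Aone$, the universal quotient has a two-term locally free resolution, given by $z$ minus its tautological endomorphism. It follows that the universal submodule $\Lc$ is a vector bundle, and that the determinant of $\Lc\to\underline{V}$ generates the Fitting ideal $(p^{w})$. Composing this map with $a(p)^{-1}$ gives a trivialization of $\Lc$ over $\{p\neq0\}$, whose determinant extends to a trivialization of $\det\Lc$. Thus $\Lc$ is an $\SL(V)$-bundle, trivialized over $\{p\neq0\}$.

Since $G$ is reductive, $\SL(V)/G$ is affine. So there is a representation $W$ of $\SL(V)$ and a vector $v\in W$ with closed orbit and stabilizer $G$. Through the trivialization, $v$ defines a section over $\{p\neq0\}$ of the associated bundle $\Lc_W$. Choose $N$ such that $p^{N}v$ is regular. The pushforward of $\Lc_W/p^{N}$ to $M'$ is a vector bundle, and we let $M_k\subseteq M'$ be the reduced zero locus of its section $p^{N}v$. Over $M_k\times\Aone$ the section $v$ is regular, and by density it takes values in the closed orbit. It therefore defines a reduction of $\Lc$ to $G$ which is compatible with the trivialization. This is a bounded bundle over $M_k$.

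Conversely, take a bounded bundle over $U$. The map (\ref{eq:bound}) has determinant $p^{w}$. In particular it is injective on each fibre over $U$, so its cokernel is finite and flat over $U$, with characteristic polynomial $p^{w}$. This determines a morphism $U\to M'$. The given reduction to $G$ extends $v$, so the morphism factors through $M_k$. A reduction is determined by its restriction to $\{p\neq0\}$, and so the two constructions are mutually inverse.

Finally, the universal bundle defines a morphism from the fibre over $z^{k}$ to $\Gr$. By the definition of $F^{V}_{k}$, it is a bijection onto that subspace. As the fibre is compact, it is a homeomorphism onto its image.
\end{proof}

\begin{construction}[Enlarging the divisor]\label{con:enlarge}
If $(p,\Pc,s)$ is a bounded bundle and $q$ is monic, then $(qp,\Pc,s)$ is a bounded bundle, since $a(q)$ has no poles. By Lemma \ref{lem:moduli}, this defines morphisms $M_k\times\Div_l\to M_{k+l}$. On the fibres over powers of $z$, the action of $q=z$ is the inclusion $F^{V}_{k}\subseteq F^{V}_{k+1}$.
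\end{construction}

\begin{construction}[Gluing]\label{con:glue}
For an affine automorphism $\alpha$ of $\Aone$, let $\alpha_\ast p$ be the monic polynomial whose roots are the images of the roots of $p$. It differs from $p\circ\alpha^{-1}$ by a non-zero constant $c$. As $a(c)$ is invertible, pushing forward along $\alpha$ preserves bounded bundles.

Now let $(p_i,\Pc_i,s_i)$ be bounded bundles of weights $k_i$, where $1\leq i\leq r$. Let $\alpha_i$ be affine automorphisms such that the polynomials $p_i':=\alpha_{i\ast}p_i$ are pairwise coprime, and put $p:=\prod p_i'$. The open sets $U_i:=\{p/p_i'\neq0\}$ cover the line, and any two of them intersect in $\{p\neq0\}$. We glue the bundles $\alpha_{i\ast}\Pc_i|_{U_i}$ by identifying their sections over $\{p\neq0\}$. The result $(p,\Pc,s)$ is bounded, because $a(p)=a(p/p_i')a(p_i')$. For $r=0$ we take $p=1$ and the trivial bundle.

This works in families. It thus defines a morphism to $M_{k_1+\ldots+k_r}$ from the open subvariety of $\mathrm{Aut}(\Aone)^{r}\times\prod M_{k_i}$ where the $p_i'$ are pairwise coprime.
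\end{construction}

\begin{notation}
Let $\Div_k(D)\subseteq\Div_k$ be the open set of polynomials with all roots in $D$, and let $M_k(D)\subseteq M_k$ be its preimage. We write $\Div(D)$ and $M(D)$ for the disjoint unions over $k$.

The framed little discs operad consists of tuples $(\alpha_1,\ldots,\alpha_r)$ of complex affine automorphisms which carry $D$ to pairwise disjoint subsets of $D$. We write $\Oc$ for its singular complex.
\end{notation}

The framed little discs act on $M(D)$ by Construction \ref{con:glue}, and on $\Div(D)$ by $(q_i)\mapsto\prod\alpha_{i\ast}q_i$. We have
\[
\prod\alpha_{i\ast}(q_ip_i)=\prod\alpha_{i\ast}q_i\cdot\prod\alpha_{i\ast}p_i,
\]
and enlarging the divisors inside $D$ does not change the glued bundle. It follows that both
\begin{equation}\label{eq:strict}
\Div(D)\times\Div(D)\to\Div(D)\qquad\text{and}\qquad M(D)\times\Div(D)\to M(D)
\end{equation}
are strict maps of algebras.

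\begin{lemma}\label{lem:central}
The inclusion $F^{V}_{k}\subseteq M_k(D)$ is a weak equivalence.
\end{lemma}

\begin{proof}
For $0<\epsilon\leq1$, let $M_k(\epsilon D)$ be the locus where all roots of $p$ lie in $\epsilon D$. Its inclusion into $M_k(D)$ is a homotopy equivalence. An inverse is given by pushing forward along $z\mapsto\epsilon z$, and both homotopies by $z\mapsto tz$ with $\epsilon\leq t\leq1$.

A variety can be triangulated compatibly with a closed subvariety. So $F^{V}_{k}$ has a neighbourhood $N\subseteq M_k(D)$ which deformation retracts onto it. Since $M_k\to\Div_k$ is proper, $N$ contains some $M_k(\epsilon D)$. In the chain
\[
F^{V}_{k}\subseteq M_k(\epsilon D)\subseteq N\subseteq M_k(D),
\]
both composites of two consecutive maps are weak equivalences. By two-out-of-six, all three maps are.
\end{proof}

To map strictly to the double loop space, we add a contractible choice of classifying map.

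\begin{construction}\label{con:tilde}
Let $\mathrm{E}G\to\B G$ be a universal bundle, chosen functorially in $G$, with basepoint $e\in\mathrm{E}G$. We define a simplicial set $\widetilde{M}$ whose $m$-simplices are the pairs $(\sigma,\theta)$ such that
\begin{enumerate}
\item $\sigma\colon\Delta^{m}\to M(D)$ is continuous, so that $\sigma^{\ast}\Pc$ is a topological $G$-bundle on $\Delta^{m}\times\CC$,
\item $\theta\colon\sigma^{\ast}\Pc\to\mathrm{E}G$ is a continuous $G$-map with $\theta(s(t,z))=e$ whenever $z\notin D$.
\end{enumerate}
The second condition makes sense because $p$ has no roots outside $D$. Forgetting $\theta$, and passing to the induced map on $G$-orbits, give maps
\[
\Sing M(D)\xleftarrow{\ \pi\ }\widetilde{M}\xrightarrow{\ f\ }\Sing\Omega^{2}\B G.
\]
The monoid $S:=\Sing\Div(D)$ acts on $\widetilde{M}$ by enlarging the divisor and keeping $\theta$. The map $f$ is $S$-invariant.
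\end{construction}

\begin{lemma}\label{lem:tilde}
The map $\pi$ is a trivial Kan fibration. Moreover, $\widetilde{M}$ is a strict $\Oc$-algebra in such a way that $\pi$, $f$ and the action $\widetilde{M}\times S\to\widetilde{M}$ are maps of algebras.
\end{lemma}

\begin{proof}
A $G$-map $\theta$ is a section of the bundle associated to $\sigma^{\ast}\Pc$ with contractible fibre $\mathrm{E}G$. Any section over the subcomplex
\[
(\partial\Delta^{m}\times\CC)\cup(\Delta^{m}\times(\CC\setminus D))
\]
extends to $\Delta^{m}\times\CC$. This proves the first claim.

Let $\alpha$ be an $m$-simplex of $\Oc(r)$, let $(\sigma_i,\theta_i)$ be $m$-simplices of $\widetilde{M}$, and put $\sigma:=\alpha(\sigma_1,\ldots,\sigma_r)$. The closure of the $i$-th little disc contains no root of $p_j'$ for $j\neq i$. Over it, $\sigma^{\ast}\Pc$ is therefore the pushforward of $\sigma_i^{\ast}\Pc$, and we let $\theta$ be the pushforward of $\theta_i$. Over the complement of the open little discs the section $s$ is defined, and we let $\theta$ be the $G$-map with $\theta\circ s=e$. These finitely many closed sets cover $\Delta^{m}\times\CC$. The definitions agree on overlaps by condition (2), so $\theta$ is continuous.

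The map $\theta$ is determined by the function $\theta\circ s$ on the dense set $\{p\neq0\}$. This function is $\theta_i\circ s_i\circ\alpha_i^{-1}$ on the $i$-th little disc and $e$ elsewhere. That is the formula for the action of little discs on a double loop space. Hence the operad axioms hold and $f$ is a map of algebras. The claim about $\pi$ holds by construction, and the claim about the action follows from (\ref{eq:strict}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
Scaling the roots contracts $\Div_k(D)$ to the point $z^{k}$, so $\deg\colon S\to\NN$ is a weak equivalence. By Lemma \ref{lem:tilde}, we can apply Proposition \ref{prop:rectify} to $S$, $\widetilde{M}$, $f$ and $\zeta=z$. We obtain a framed $\EE_2$-algebra structure on the filtered space
\[
\widetilde{M}_0\xrightarrow{\ z\ }\widetilde{M}_1\xrightarrow{\ z\ }\widetilde{M}_2\longrightarrow\ldots,
\]
where the subscript is the weight, for which $f$ is a map of algebras.

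Let $\widetilde{F}_k\subseteq\widetilde{M}_k$ be the preimage of $\Sing F^{V}_{k}$. By Construction \ref{con:enlarge}, we have maps of filtered spaces
\[
\Sing F^{V}_{\ast}\longleftarrow\widetilde{F}_\ast\longrightarrow\widetilde{M}_\ast.
\]
They are equivalences by Lemmas \ref{lem:central} and \ref{lem:tilde}. On the union of the $\widetilde{F}_k$, the map $f$ classifies the universal bundle of $\Gr$ with its trivialization outside $D$. It is therefore the restriction of $\mathrm{cl}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
By Lemma \ref{lem:plucker}, Theorem \ref{thm:V} applies to $F^{\lambda}_{\ast}$. The resulting map of algebras $\varinjlim F^{\lambda}_{\ast}\to\Omega^{2}\B G$ is an equivalence by Lemma \ref{lem:exhaust} and Recollection \ref{rec:gr}. This proves Theorem \ref{thm:general}.

The same argument, with the representation of Example \ref{ex:sl}, proves Theorem \ref{thm:main} for finite $n$. For these representations, extension of the structure group along $\SL_n\subseteq\SL_{n+1}$ preserves bounded bundles. It commutes strictly with Constructions \ref{con:enlarge}, \ref{con:glue} and \ref{con:tilde}, and hence with the bar construction. We obtain a sequence of filtered algebras over the sequence $\Omega^{2}\B\SL_n$, and its colimit gives the case $n=\infty$.
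\end{proof}

\section{The filtrations of $\BU$ and $\MU$}

In this section we prove Theorem \ref{thm:introE3}. We give $\BU$ the $\EE_\infty$-structure defined by Whitney sum.

\begin{recollection}\label{rec:BU}
The variety $F_{n,k}\simeq Q_k$ carries a tautological quotient bundle of rank $k$. In the limit over $n$, these bundles identify $F_{\infty,\ast}$ with the filtered space $\BU(\ast)$, see \cite[Example 1.5]{HY}. The induced map $\Omega^{2}\B\SU\to\BU$ is the Bott equivalence, up to a sign which depends on conventions. In particular, it is an equivalence of infinite loop spaces.
\end{recollection}

\begin{corollary}\label{cor:thom}
The filtered space $\BU(\ast)$ is an $\EE_2$-algebra with colimit $\BU$. The Thom spectra of the maps $F_{n,k}\to\BU$ form a filtered $\EE_2$-ring with colimit $X(n)$. For $n=\infty$, this is the filtration of $\MU$ by the spectra $\Sigma^{-2k}\Sigma^{\infty}\MU(k)$.
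\end{corollary}

\begin{proof}
The first claim combines Theorem \ref{thm:main} and Recollection \ref{rec:BU}. For the others, note that $F_{n,\ast}$ is an algebra over $\EE_2\times\NN$ with a map of algebras to $\BU$. Equivalently, it is an algebra in spaces over $\BU$ \cite[\S2.2.2]{HA}. The Thom spectrum functor on spaces over $\BU$ is symmetric monoidal and preserves colimits, and the result follows.
\end{proof}

\begin{theorem}\label{thm:noE3}
Let $\ell$ be a prime. The standard $\EE_3$-$\FF_\ell$-algebra structure on $\FF_\ell\otimes\Sigma^{\infty}_{+}\BU$ does not lift to the filtered module $\FF_\ell\otimes\Sigma^{\infty}_{+}\BU(\ast)$. The same is true for $\FF_\ell\otimes\MU$ and the filtration of Corollary \ref{cor:thom}.
\end{theorem}

\begin{proof}
The Thom isomorphism $\FF_\ell\otimes\MU\simeq\FF_\ell\otimes\Sigma^{\infty}_{+}\BU$ is an $\EE_\infty$-equivalence which matches the two filtrations. So it is enough to treat $\BU$.

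Let $T:=\Conf_\ell(\mathbf{R}^{3})/C_\ell$ be the quotient of the ordered configuration space by the cyclic group. Consider the composite
\[
g\colon T\times\BU(1)\longrightarrow\Conf_\ell(\mathbf{R}^{3})\times_{C_\ell}\BU(1)^{\ell}\longrightarrow\BU
\]
of the diagonal and the operad action. If the $\EE_3$-structure lifted, then $g$ would factor through $\BU(\ell)$ at the level of $\FF_\ell$-chains. Hence $g^{\ast}c_j$ would vanish modulo $\ell$ for all $j>\ell$.

The map $g$ classifies the virtual bundle $(L-1)\otimes\rho$. Here $L$ is the tautological line bundle, and $\rho$ is the flat bundle on $T$ associated to the complex regular representation of $C_\ell$. Let $x=c_1(L)$, let $t\in\mathrm{H}^{2}(T;\FF_\ell)$ be the first Chern class of a faithful character, and put $u=t^{\ell-1}$. The identity $\prod_{i\in\FF_\ell}(y+it)=y^{\ell}-uy$ shows that the total Chern class is
\[
\prod_{i\in\FF_\ell}\frac{1+x+it}{1+it}=\frac{1+x^{\ell}-u(1+x)}{1-u}=1+\frac{x^{\ell}-ux}{1-u}.
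\]
In particular,
\[
g^{\ast}c_{2\ell-1}=ux^{\ell}-u^{2}x.
\]
The map $\mathrm{H}^{i}(\B C_\ell;\FF_\ell)\to\mathrm{H}^{i}(\Conf_\ell(\mathbf{R}^{d})/C_\ell;\FF_\ell)$ is injective for $i\leq(d-1)(\ell-1)$, by a calculation which goes back to F.~Cohen, see \cite[Theorem 6.1]{BLZ}. Taking $d=3$ gives $u\neq0$. Thus $g^{\ast}c_{2\ell-1}\neq0$, which is a contradiction since $2\ell-1>\ell$.
\end{proof}

\begin{remark}
An $\EE_\infty$-structure on a filtration of $\MU$ by the $\MU(k)$ is asserted in \cite[Example 6.10]{GP}. By Theorem \ref{thm:noE3}, this cannot hold for the filtration of Corollary \ref{cor:thom} and the standard multiplication on $\MU$.
\end{remark}

\begin{warning}
It is essential to fix the structure on the colimit. By Snaith's splitting, $\Sigma^{\infty}_{+}\BU(\ast)$ is the split filtration on $\bigoplus\Sigma^{\infty}\MU(k)$, which is a graded $\EE_\infty$-ring. So this filtered spectrum does have an $\EE_\infty$-structure. Theorem \ref{thm:nosplit} below shows that its colimit differs from $\Sigma^{\infty}_{+}\BU$ already as an $\EE_2$-ring.
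\end{warning}

\section{Multiplicative splittings}

In this section we prove the two parts of Theorem \ref{thm:introsplit}.

\begin{recollection}[{\cite[\S3]{Rot}, \cite[\S2]{HY}}]\label{rec:split}
Filtered spectra can be identified with graded modules over $\Sph[\tau]$, where $\tau$ has weight one and degree zero. The forgetful functor $\res$ to graded spectra has a symmetric monoidal left adjoint $I$, given by $(IY)_k=\bigoplus_{j\leq k}Y_j$. The associated graded is base change along $\Sph[\tau]\to\Sph$. In particular, the projection $\res A\to\gr A$ is a lax symmetric monoidal transformation. A filtered $\EE_2$-ring $A$ is \emph{$\EE_2$-split} if $A\simeq I(\gr A)$ as an $\EE_2$-algebra. The same definitions apply over any $\EE_\infty$-ring.
\end{recollection}

\begin{theorem}\label{thm:nosplit}
Let $F_\ast$ be $F^{\lambda}_{\ast}$, or let $F_\ast=F_{\infty,\ast}$ and $G=\SU$. Let $Y$ be any graded $\EE_2$-ring with underlying graded spectrum $\gr\Sigma^{\infty}_{+}F_\ast$. Then the $\EE_2$-rings $\bigoplus Y_k$ and $\Sigma^{\infty}_{+}\Omega^{2}\B G$ are not equivalent after localization at any prime $\ell$.
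\end{theorem}

\begin{proof}
We localize all spectra at $\ell$ and suppose that an equivalence exists. We have $Y_0\simeq\Sph$ and $Y_1\simeq\Sigma^{\infty}F_1$. The space $F_1$ is either $\CP^{\infty}$ or a projective variety of positive dimension with only even cells. In both cases there is a non-zero class $x\in\mathrm{H}^{2}(F_1;\FF_\ell)$.

Discarding the weights above one gives a map of $\EE_2$-rings $\bigoplus Y_k\to\Sph\oplus Y_1$. The target is the trivial square-zero extension. Indeed, its augmentation ideal is concentrated in weight one, so the spaces of graded operations on it of arity at least two are contractible.

For a connective spectrum $N$, there is an equivalence of infinite loop spaces
\[
\GL_1(\Sph\oplus N)\simeq\GL_1(\Sph)\times\Omega^{\infty}N.
\]
To see this, note that the fibre of the split map to $\GL_1(\Sph)$ is a product-preserving lift of the functor $N\mapsto\Omega^{\infty}N$ to infinite loop spaces. Such a lift is unique because its source is additive \cite[\S2]{GGN}. We thus obtain a map of $\EE_2$-spaces
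\[
\psi\colon\Omega^{2}\B G\longrightarrow\GL_1(\Sph\oplus Y_1)\longrightarrow\Omega^{\infty}Y_1.
\]
Up to the action of a map $\Omega^{2}\B G\to\GL_1(\Sph)$, it is adjoint to the projection $\Sigma^{\infty}_{+}\Omega^{2}\B G\to Y_1$. That map lands in the unit component, which acts trivially on Eilenberg--MacLane spectra. So $\psi^{\ast}x$ is the pullback of $x$ along a split surjection, and it is non-zero.

Delooping $\psi$ twice gives a map of spectra $\varphi\colon\Sigma^{\infty}\B G\to\Sigma^{2}Y_1$. The class
\[
y:=\varphi^{\ast}(\Sigma^{2}x)\in\mathrm{H}^{4}(\B G;\FF_\ell)
\]
loops twice to $\psi^{\ast}x$, so it is non-zero. A long root subgroup $\SU(2)\to G$ induces an isomorphism on $\pi_3$. Hence $y$ restricts to a polynomial generator of $\mathrm{H}^{\ast}(\B\SU(2);\FF_\ell)$, and $y^{\ell}\neq0$. On the other hand, writing $P^{2}=\mathrm{Sq}^{4}$ when $\ell=2$, we have
\[
y^{\ell}=P^{2}y=\varphi^{\ast}(\Sigma^{2}P^{2}x)=0,
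\]
because $x$ is a class of degree two on a space. This is a contradiction.
\end{proof}

The positive result uses obstruction theory with even $\EE_2$-cells, a method used in a similar way by Hahn and Wilson \cite{HW}.

\begin{lemma}\label{lem:cells}
Let $Y=\gr\Sigma^{\infty}_{+}F_{n,\ast}$, with the $\EE_2$-structure given by Theorem \ref{thm:main}. Then $Y$ is the colimit of a sequence of graded $\EE_2$-rings $\Sph=Y^{(0)}\to Y^{(1)}\to\ldots$ in which $Y^{(k)}$ is the pushout of a diagram
\[
\Sph\longleftarrow\mathrm{Free}_{\EE_2}(\Sigma^{-1}C_k)\longrightarrow Y^{(k-1)}.
\]
Here the left map is the augmentation, and $C_k$ is a bounded below spectrum with only even cells, placed in weight $k$.
\end{lemma}

\begin{proof}
Suppose that we have built $Y^{(k-1)}\to Y$, and that it is an equivalence in weights below $k$. Let $C_k$ be its cofibre in weight $k$, and form the pushout along the boundary map. Since the weight zero part is $\Sph$, all products involving the new generators have weight greater than $k$. So the pushout changes nothing in weights below $k$, and cones off $\Sigma^{-1}C_k$ in weight $k$. Thus $Y^{(k)}\to Y$ is an equivalence in weights at most $k$.

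By construction, $C_k$ is the weight $k$ part of the $\EE_2$-indecomposables of $Y$. The double suspension of the indecomposables is the reduced double bar construction \cite{BaM}, \cite[\S13]{GKRW}. Hence $\Sigma^{2}C_k\simeq(\BarC^{2}Y)_k$. This spectrum is bounded below, so it is enough to show that its integral homology is free and even.

By property (2) of the introduction, $\mathrm{H}_\ast(Y;\ZZ)$ is the polynomial ring on the classes $b_i$, each of weight one. The bar spectral sequence for $\BarC Y$ is multiplicative because $Y$ is an $\EE_2$-ring. Its second page is
\[
\mathrm{Tor}^{\ZZ[b_i]}(\ZZ,\ZZ)\simeq\Lambda(\sigma b_i).
\]
The group $\mathrm{Tor}_j$ is concentrated in weight $j$, so there are no differentials and no extensions. Thus $\mathrm{H}_\ast(\BarC Y;\ZZ)$ is an exterior algebra on classes of odd degree. The bar spectral sequence for $\BarC^{2}Y$ then starts from the divided power algebra $\Gamma(\sigma^{2}b_i)$. This is free and concentrated in even total degrees, so the spectral sequence collapses and the claim follows.
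\end{proof}

\begin{theorem}\label{thm:split}
Let $R$ be an $\EE_\infty$-ring with homotopy in even degrees, and let $2\leq n\leq\infty$. Then there is an equivalence of filtered $\EE_2$-$R$-algebras
\[
I(R\otimes\gr\Sigma^{\infty}_{+}F_{n,\ast})\simeq R\otimes\Sigma^{\infty}_{+}F_{n,\ast}
\]
which induces the identity on the associated graded.
\end{theorem}

\begin{proof}
Write $A$ for the right-hand side, and let $Y$ be as in Lemma \ref{lem:cells}, so that $\gr A\simeq R\otimes Y$. We claim that the unit map $Y\to\gr A$ lifts along $\res A\to\gr A$ as a map of graded $\EE_2$-rings.

Suppose that a lift has been constructed on $Y^{(k-1)}$. The fibre of $\res A\to\gr A$ in weight $k$ is $A_{k-1}$. The obstruction to extending the lift over $Y^{(k)}$ is therefore a homotopy class of maps of spectra
\[
\Sigma^{-1}C_k\to A_{k-1}.
\]
Both $C_k$ and $\Sigma^{\infty}_{+}F_{n,k-1}$ have only even cells. As $R$ is even, both $R\otimes C_k$ and $A_{k-1}$ are direct sums of even shifts of $R$. So the obstruction lies in a product of odd homotopy groups of $A_{k-1}$, and it vanishes. Passing to the colimit over $k$ proves the claim.

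By extension of scalars and Recollection \ref{rec:split}, the lift corresponds to a map of filtered $\EE_2$-$R$-algebras $I(R\otimes Y)\to A$. This map is the identity on the associated graded. By induction on the weight, it is an equivalence.
\end{proof}

\end{document}
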